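\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PT}{\mathrm{PT}}

\begin{document}

\title{Determinantal moments and separability probabilities for a
two-parameter family of random two-qubit states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the joint distribution of the determinants of a random
$4\times4$ density matrix $\rho$ and of its partial transpose over
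$\mathbb R$, $\mathbb C$ and $\mathbb H$, for the weight $(\det\rho)^k$ with
any real $k>-1$. The answer is built from independent beta and gamma
variables, in which $k$ and the Dyson-type index $\alpha$ occur only as shape
parameters. We prove the ${}_5F_4$ moment formula conjectured by Slater and
Dunkl in 2012, and we show that it gives the moments of a probability
measure for every real $\alpha>0$. The separability probabilities of this
two-parameter family are given by a single Barnes integral. Slater's concise
formula for all real $\alpha>0$ and the conjectured formulas for the real and
quaternionic induced measures follow.

The approach resembles the interpolation of product formulas for
spherical functions by R\"osler and Voit.
\end{abstract}

\section{Introduction}

\.Zyczkowski, Horodecki, Sanpera and Lewenstein \cite{ZHSL} asked for the
probability that a random state of a composite quantum system is separable.
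For two qubits, a state is a positive semidefinite complex $4\times4$ matrix
$\rho$ of trace one. In $2\times2$ blocks, $\rho$ and its partial transpose
are
\begin{equation}\label{def-pt}
\rho=\begin{pmatrix}A&C\\ C^*&B\end{pmatrix},\qquad
\rho^{\PT}=\begin{pmatrix}A&C^*\\ C&B\end{pmatrix}.
\end{equation}
The state is separable precisely if $\rho^{\PT}\ge0$ (\cite{P}, \cite{HHH}),
and this is decided by the sign of the determinant $\Delta(\rho^{\PT})$
(\cite{ADH}). Definition (\ref{def-pt}) makes sense over
$\mathbb F=\mathbb R,\mathbb C,\mathbb H$. We label these cases by
$\alpha:=\frac12\dim_{\mathbb R}\mathbb F=\frac12,1,2$, and, as is customary,
we call the probability of $\rho^{\PT}\ge0$ the separability probability in
all of them. The states are drawn with a density proportional to
$\Delta(\rho)^k$, $k>-1$. For $k=0$ this is the Hilbert-Schmidt measure, and
for $k=\alpha(p-3)-1$ it is the measure induced by an environment of dimension
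$p\ge4$; see \cite{ZS}.

On the basis of symbolic computations, Slater and Dunkl (\cite{SD1}, see also
\cite{SD2}) conjectured that the $l$-th moment of $\Delta(\rho^{\PT})$ equals
\begin{align}\label{def-M}
M_l(k,\alpha):={}&
\frac{(k+1)_l\,(k+1+\alpha)_l\,(k+1+2\alpha)_l}
{2^{6l}\,(k+3\alpha+\frac32)_l\,(2k+6\alpha+\frac52)_{2l}}\\
&\cdot{}_5F_4\left(\begin{matrix}
-l,\ -k,\ \alpha,\ \alpha+\frac12,\ -2k-2l-1-5\alpha\\
-k-l-\alpha,\ -k-l-2\alpha,\ -\frac{k+l}2,\ -\frac{k+l-1}2
\end{matrix};1\right).\notag
\end{align}
Here the series has $l+1$ terms, and for integers $k$ it is understood as a
limit in $k$. Slater and Dunkl inserted other values of $\alpha$ as well,
reconstructed a density numerically from the numbers $M_l(k,\alpha)$, and took
its mass $P(k,\alpha)$ on the positive half line as a generalized separability
probability. This led to further conjectures. The best known one is the
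concise formula of Slater \cite{S1},
\begin{equation}\label{concise}
P(0,\alpha)=\sum_{i=0}^\infty q(\alpha+i)\,\omega(\alpha+i),\qquad
\omega(\alpha):=\frac{2^{-4\alpha-6}\,\Gamma(3\alpha+\frac52)\,\Gamma(5\alpha+2)}
{3\,\Gamma(\alpha+1)\,\Gamma(2\alpha+3)\,\Gamma(5\alpha+\frac{13}2)},
\end{equation}
with
$$q(\alpha):=185000\alpha^5+779750\alpha^4+1289125\alpha^3+1042015\alpha^2
+410694\alpha+63000.$$
It gives $29/64$, $8/33$ and $26/323$ for $\alpha=\frac12,1,2$. Closed
expressions in $k$ for these three values of $\alpha$ were conjectured in
\cite{SD2}, where the problem of finding one master formula for all $k$ and
$\alpha$ is posed.

Several special values have since been obtained by other methods. Lovas and
Andai \cite{LA} proved the value $29/64$, and Huong and Khoi \cite{HK} the
value $8/33$; see also \cite{ZJX}. Slater (\cite{S3}, \cite{S4}), with
contributions of Dunkl, extended the integral of Lovas and Andai to other
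parameters. This integral reproduces the conjectured numbers in the cases
evaluated there, among them $26/323$, and for $k=0$ it was connected with
(\ref{concise}) through a computer-generated recurrence of Koutschan. The
analogous questions for the smaller class of $X$-states were solved in
\cite{DS}. To our knowledge, the moment conjecture itself has remained open
for each of the three fields. It was also unknown whether the $M_l(k,\alpha)$
are moments of a positive measure for other $\alpha$, and hence whether they
define a probability $P(k,\alpha)$ at all.

We settle these questions here. In Section 2 we prove the moment conjecture
for $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ and all $k>-1$. In Section 3 we
construct random variables with the moments (\ref{def-M}) for all real
$\alpha>0$, and we obtain the joint distribution of $\Delta(\rho)$ and
$\Delta(\rho^{\PT})$. A consequence is the master formula
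$$P(k,\alpha)=\Prob(\xi\,x_3x_4<x_1x_2),$$
where the five variables are independent, $x_i$ is gamma distributed with
parameter $k+1+i\alpha$, and $\xi$ is beta distributed with parameters
$2\alpha$ and $k+1$. In Section 4 we write this probability as a Barnes
integral, and as a finite sum when $2\alpha$ is an integer. This proves the
closed expressions of \cite{SD2}. Section 5 contains the proofs of
(\ref{concise}) for all real $\alpha>0$ and of a related formula from
\cite{S2}.

Our method has a parallel in the work of Voit \cite{V}, who builds on R\"osler \cite{R}. In
\cite{V}, a product formula for spherical functions on $U(p,q)$ is twisted by
the $l$-th power of a determinant and written as an integral over a compact
group and a matrix ball with weight $\Delta(I-w^*w)^{p-2q}$. The integers $p$
and $l$ then appear only as exponents, so that the formula can be continued to
a two-parameter family. We find an integral of the same shape for $q=2$, in
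which the twisting determinant is that of the partial transpose. We evaluate
it for integers $l$ and then rewrite the result until $\alpha$, too, appears
only in exponents of positive densities. Since our variables are bounded, the
Weierstrass approximation theorem can take the place of Carlson's theorem in
\cite{R} and \cite{V}. The use of the matrix ball in the separability problem
goes back to \cite{LA}.

We close the introduction with some notation and standard facts; see Chapters
VI, VII and XVI of \cite{FK}. Let $H_n$ be the space of Hermitian $n\times n$
matrices over $\mathbb F$, and $\Omega_n\subset H_n$ the cone of positive
definite ones. We write $\tr$ for the real part of the trace and $\Delta(x)$
for the product of the eigenvalues of $x\in H_n$. Then
$\Delta(hxh^*)=\Delta(h^*h)\Delta(x)$ for every square matrix $h$, and
$\Delta(I-x)=1-\tr x+\Delta(x)$ on $H_2$. For $a,b>\alpha$, the Wishart
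distribution $\mathcal W(a)$ on $\Omega_2$ and the matrix beta distribution
$\mathcal B(a,b)$ on $\{x\in H_2: 0<x<I\}$ have densities proportional to
$$\Delta(x)^{a-\alpha-1}e^{-\tr x}\qquad\text{and}\qquad
\Delta(x)^{a-\alpha-1}\Delta(I-x)^{b-\alpha-1}.$$
We need the following properties.
\begin{enumerate}
\item[(a)] If $V\sim\mathcal W(a)$, then
$\E[\Delta(V)^je^{\tr(VY)}]=(a)_j(a-\alpha)_j\,\Delta(I-Y)^{-a-j}$ for integers
$j\ge0$ and $Y\in H_2$ with $Y<I$.
\item[(b)] If $V_1\sim\mathcal W(a)$ and $V_2\sim\mathcal W(b)$ are
independent, then $V:=V_1+V_2$ and $V^{-1/2}V_1V^{-1/2}$ are independent with
distributions $\mathcal W(a+b)$ and $\mathcal B(a,b)$.
\item[(c)] Up to constants, $w\mapsto w^*w$ maps the Lebesgue measure on
$M_2(\mathbb F)$ to $\Delta(x)^{\alpha-1}dx$ on $\Omega_2$, and the eigenvalue
map sends the Lebesgue measure on $H_2$ to $|x_1-x_2|^{2\alpha}dx_1dx_2$.
\end{enumerate}
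Finally, $\gamma(a)$ and $\beta(a,b)$ denote the scalar distributions with
densities proportional to $t^{a-1}e^{-t}$ on $]0,\infty[$ and
$t^{a-1}(1-t)^{b-1}$ on $]0,1[$. Throughout the paper we put
$$u:=k+1,\qquad G_r(u):=(u)_r\,(u+\alpha)_r\,(u+2\alpha)_r\,(u+3\alpha)_r .$$

\section{Random states over $\mathbb R,\mathbb C,\mathbb H$ and their
determinantal moments}

Fix $\mathbb F$ and $k>-1$, and put $c:=u+3\alpha$. Let $W\in\Omega_4$ be a
random matrix with density proportional to $\Delta(W)^ke^{-\tr W}$. In polar
coordinates one sees that $\tr W\sim\gamma(4c)$ is independent of
$\rho:=W/\tr W$, and that $\rho$ is the random state of the introduction. It
thus suffices to study $W$. The gamma integral of the cone $\Omega_4$
(\cite{FK}, Chapter VII) gives $\E\Delta(W)^r=G_r(u)$. If we indicate the
parameter by a subscript, this means that
\begin{equation}\label{tilt}
\E_u\bigl[\Delta(W)^rf(W)\bigr]=G_r(u)\,\E_{u+r}[f(W)]
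\end{equation}
for polynomials $f$ and integers $r\ge0$. We begin by splitting the two
determinants into independent ingredients.

\begin{lemma}\label{split}
Let $A,B\sim\mathcal W(c)$, $\sigma\sim\mathcal B(2\alpha,u+\alpha)$ and a Haar
distributed $v\in U(2,\mathbb F)$ be independent. Put
$$b:=A^{-1/2}BA^{-1/2},\qquad h:=b^{-1/2}\,v\,b^{1/2}.$$
Then $(\Delta(W),\Delta(W^{\PT}))$ has the same distribution as
$$\Delta(A)\Delta(B)\cdot\bigl(\Delta(I-\sigma),\ \Delta(I-h\sigma h^*)\bigr).$$
Moreover, $W^{\PT}$ has at least three positive eigenvalues. In particular,
$W^{\PT}\ge0$ if and only if $\Delta(W^{\PT})\ge0$.
\end{lemma}

\begin{proof}
Write $W$ in blocks as in (\ref{def-pt}) and substitute $C=A^{1/2}wB^{1/2}$.
Then $w$ runs through the ball $B_2:=\{w\in M_2(\mathbb F):w^*w<I\}$, the
Jacobian is $(\Delta(A)\Delta(B))^{2\alpha}$, and
$\Delta(W)=\Delta(A)\Delta(B)\Delta(I-w^*w)$. Hence $A,B,w$ are independent,
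$A,B\sim\mathcal W(c)$, and $w$ has the density
$$\frac1{\kappa_k}\Delta(I-w^*w)^k,\qquad
\kappa_k:=\int_{B_2}\Delta(I-w^*w)^k\,dw .$$
This density is invariant under left and right multiplication by unitary
matrices.

Multiply $W$ and $W^{\PT}$ on both sides by
$\mathrm{diag}(A^{-1/2},A^{-1/2})$. The results are
$$\begin{pmatrix}I&z\\ z^*&b\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}I&z^*\\ z&b\end{pmatrix}\qquad\text{with}\quad
z=wB^{1/2}A^{-1/2}.$$
By polar decomposition, $B^{1/2}A^{-1/2}=v_0b^{1/2}$ with a unitary matrix
$v_0$ which depends only on $A,B$. By right invariance we may rename $wv_0$ as
$w$. Then $z=wb^{1/2}$ and $z^*z=b^{1/2}\sigma b^{1/2}$, where $\sigma:=w^*w$
has the distribution $\mathcal B(2\alpha,u+\alpha)$ by (c).

Almost surely $z=v(z^*z)^{1/2}$ with a unique unitary $v$. If $w$ is replaced
by $v'w$ with a fixed unitary $v'$, then $v$ becomes $v'v$, while $A,B,\sigma$
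do not change. Therefore $v$ is Haar distributed and independent of
$(A,B,\sigma)$. The Schur complements of the two block matrices are
$$b-z^*z=b^{1/2}(I-\sigma)b^{1/2},\qquad
b-zz^*=b-v(z^*z)v^*=b^{1/2}(I-h\sigma h^*)b^{1/2}.$$
As $\Delta(A)^2\Delta(b)=\Delta(A)\Delta(B)$, the first claim follows. Since
$\Delta(h^*h)=1$, the matrix $h\sigma h^*\ge0$ has determinant
$\Delta(\sigma)<1$. One of its eigenvalues is thus smaller than $1$, which
gives the second claim.
\end{proof}

For integers $l\ge0$, the lemma says that
\begin{align*}
\E\Delta(W^{\PT})^l=\E\Bigl[\frac{(\Delta(A)\Delta(B))^l}{\kappa_k}
\int_{B_2}\int_{U(2,\mathbb F)}\Delta(I-hw^*wh^*)^l\,\Delta(I-w^*w)^k\,dv\,dw\Bigr].
\end{align*}
This is the integral announced in the introduction. The average over $v$ is
the one in the product formula for the spherical functions of the cone
$\Omega_2$ at the points $b^{-1}$ and $b$, and it is easily made explicit. Let
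$b_1,b_2$ be the eigenvalues of $b$. In an eigenbasis of $b$, the variable
$\tau:=|v_{12}|^2=|v_{21}|^2$ has the distribution $\beta(\alpha,\alpha)$ and is
independent of $(A,B,\sigma)$, and
$$\tr(h^*h)=\sum_{i,j}|v_{ij}|^2\,\frac{b_j}{b_i}
=2+\tau\,\frac{(b_1-b_2)^2}{b_1b_2}.$$
Because of $\Delta(h^*h)=1$, the matrix $Y:=h^*h-I$ satisfies
\begin{equation}\label{Y}
\tr Y=-\Delta(Y)=\frac{\tau D}{\Delta(A)\Delta(B)}
\qquad\text{with}\quad D:=\Delta(A)^2(b_1-b_2)^2 .
\end{equation}
Moreover, the terms $\Delta(\sigma)$ cancel in the difference of the two
determinants, so that in distribution
\begin{equation}\label{delta}
\delta:=\Delta(W)-\Delta(W^{\PT})=\Delta(A)\Delta(B)\,\tr(\sigma Y).
\end{equation}

We compute the moments of $\delta$ by integrating first over $\sigma$ and then
over $A,B$. For $\mathbb F=\mathbb R$, the next lemma amounts to an expansion of
Muirhead \cite{M} for the function ${}_1F_1$ of a $2\times2$ matrix.

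\begin{lemma}\label{beta-moments}
Let $a,c-a>\alpha$ and $\sigma\sim\mathcal B(a,c-a)$. Then, for all $Y\in H_2$ and
integers $n\ge0$,
$$\E\,(\tr(\sigma Y))^n=\sum_{0\le j\le n/2}\frac{n!}{j!\,(n-2j)!}\,
\frac{(a)_{n-j}\,(c-a)_j}{(c)_n\,(c-\alpha)_j}\,(\tr Y)^{n-2j}(-\Delta(Y))^j .$$
\end{lemma}

\begin{proof}
Both sides are unitarily invariant homogeneous polynomials of degree $n$ in
$Y$. The space of these polynomials has the basis
$e_j(Y):=(\tr Y)^{n-2j}(-\Delta(Y))^j$, $0\le j\le n/2$. On this space we define
$Lf(Y):=\E f(V^{1/2}YV^{1/2})$ with $V\sim\mathcal W(c)$. From (a) and
\begin{equation}\label{binomial}
\Delta(I-Y)^{-s}=\sum_{m,i\ge0}\frac{(s)_{m+i}}{m!\,i!}\,(\tr Y)^m(-\Delta(Y))^i
\end{equation}
for small $Y$, we get
$$Le_j=(c-\alpha)_j\,(n-2j)!\sum_{j\le J\le n/2}
\frac{(c)_{n-J}}{(n-2J)!\,(J-j)!}\,e_J .$$
Thus $L$ is triangular with nonzero diagonal, and it suffices to compare the
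images of the two sides under $L$.

If $V$ is independent of $\sigma$, then $V^{1/2}\sigma V^{1/2}\sim\mathcal W(a)$
by (b). Hence, by (a) and (\ref{binomial}), the coefficient of $e_J$ in the
image of the left side is $n!\,(a)_{n-J}/((n-2J)!\,J!)$. For the right side it
is
$$\frac{n!\,(a)_{n-J}}{(n-2J)!\,J!}\cdot\frac{(c)_{n-J}}{(c)_n}
\sum_{j=0}^J\binom Jj(a+n-J)_{J-j}\,(c-a)_j .$$
By the Chu-Vandermonde identity, the last sum is
$(c+n-J)_J=(c)_n/(c)_{n-J}$.
\end{proof}

\begin{lemma}\label{disc-moments}
For integers $i,j\ge0$,
$$\E\bigl[(\Delta(A)\Delta(B))^jD^i\bigr]
=4^i(\alpha+\tfrac12)_i\,(c)_{i+j}^2\,(c-\alpha)_j^2\,(2c-\alpha+i+2j)_i .$$
\end{lemma}

\begin{proof}
The weight $(\Delta(A)\Delta(B))^j$ replaces $c$ by $c+j$ and contributes the
factor $(c)_j^2(c-\alpha)_j^2$. We may therefore assume $j=0$. The number $D$
is the discriminant of the quadratic form $(s,t)\mapsto\Delta(sA+tB)$, and so it
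does not change when $A$ is replaced by $V:=A+B$. This gives
$D=\Delta(V)^2(t_1-t_2)^2$, where $t_1,t_2$ are the eigenvalues of
$V^{-1/2}BV^{-1/2}\sim\mathcal B(c,c)$. By (a) and (b), the two factors are
independent, and $\E\Delta(V)^{2i}=(2c)_{2i}(2c-\alpha)_{2i}$. We now use (c) and
Selberg's integral (\cite{AAR}, Theorem 8.1.1),
$$\int_{[0,1]^2}\bigl(t_1t_2(1-t_1)(1-t_2)\bigr)^{a-1}|t_1-t_2|^{2\nu}\,dt
=\frac{\Gamma(a)^2\,\Gamma(a+\nu)^2\,\Gamma(1+2\nu)}
{\Gamma(2a+\nu)\,\Gamma(2a+2\nu)\,\Gamma(1+\nu)},$$
with $a=c-\alpha$, once for $\nu=\alpha+i$ and once for $\nu=\alpha$. The quotient
is
$$\E(t_1-t_2)^{2i}=\frac{4^i(\alpha+\frac12)_i\,(c)_i^2}{(2c-\alpha)_i\,(2c)_{2i}},$$
and the lemma follows.
\end{proof}

We apply Lemma \ref{beta-moments} with $a=2\alpha$ to (\ref{delta}),
conditionally on $A,B,v$. In view of (\ref{Y}), this yields
$$\E\delta^n=\sum_{0\le j\le n/2}\frac{n!}{j!\,(n-2j)!}\,
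\frac{(2\alpha)_{n-j}(c-2\alpha)_j}{(c)_n(c-\alpha)_j}\;
\E\tau^{n-j}\;\E\bigl[(\Delta(A)\Delta(B))^jD^{n-j}\bigr].$$
Here $\E\tau^i=(\alpha)_i/(2\alpha)_i$. With Lemma \ref{disc-moments} and
$4^i(\alpha)_i(\alpha+\frac12)_i=(2\alpha)_{2i}$, we have proved:

\begin{proposition}\label{diff-moments}
For all integers $n\ge0$,
\begin{equation}\label{diff-formula}
\E\delta^n=(u+3\alpha)_n\sum_{0\le j\le n/2}\frac{n!}{j!\,(n-2j)!}\,
(2\alpha)_{2n-2j}\,(u+\alpha)_j\,(u+2\alpha)_j\,(2u+5\alpha+n+j)_{n-j}.
\end{equation}
\end{proposition}

The conjecture of Slater and Dunkl is now a consequence of the binomial
theorem.

\begin{theorem}\label{moment-theorem}
For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, all real $k>-1$ and all integers
$l\ge0$,
$$\E\,\Delta(\rho^{\PT})^l=M_l(k,\alpha).$$
\end{theorem}

\begin{proof}
By $\Delta(W^{\PT})=\Delta(W)-\delta$ and (\ref{tilt}),
\begin{equation}\label{triangular}
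\E_u\Delta(W^{\PT})^l=\sum_{n=0}^l(-1)^n\binom ln\,G_{l-n}(u)\,\E_{u+l-n}\,\delta^n .
\end{equation}
We insert (\ref{diff-formula}) and put $i:=n-j$. The Pochhammer symbols combine,
and the right side becomes
\begin{align*}
(u+3\alpha)_l\sum_{i=0}^l&(-1)^i\frac{l!}{i!}\,(2\alpha)_{2i}\,(u+\alpha)_{l-i}\,
(u+2\alpha)_{l-i}\,(2u+5\alpha+2l-i)_i\\
&\cdot\sum_{j=0}^{\min(i,l-i)}(-1)^j\binom ij\frac{(u)_{l-i-j}}{(l-i-j)!}.
\end{align*}
The inner sum is the coefficient of $t^{l-i}$ in $(1-t)^i(1-t)^{-u}$, which is
$(u-i)_{l-i}/(l-i)!$. For $k\notin\mathbb Z$ we have
$$\frac{(u-i)_{l-i}}{(u)_l}=\frac{(-1)^i(-k)_i}{(-k-l)_{2i}},\qquad
\frac{(s)_{l-i}}{(s)_l}=\frac{(-1)^i}{(1-s-l)_i}\quad(s>0),$$
and $(2u+5\alpha+2l-i)_i=(-1)^i(-2k-2l-1-5\alpha)_i$. It follows that
\begin{equation}\label{wishart-moment}
\E\Delta(W^{\PT})^l=G_l(u)\cdot F_l ,
\end{equation}
where $F_l$ is the ${}_5F_4$ series in (\ref{def-M}). By continuity, this holds
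for integers $k$ as well. It remains to divide by
\begin{equation}\label{trace-moment}
\E(\tr W)^{4l}=(4c)_{4l}=2^{6l}\,(c)_l\,(c+\tfrac12)_l\,(2c+\tfrac12)_{2l},
\end{equation}
where $c=k+1+3\alpha$.
\end{proof}

\section{The joint distribution for real parameters}

From now on, $\alpha>0$ and $k>-1$ are arbitrary real numbers, and again
$c=u+3\alpha$. The terms of the series (\ref{def-M}) give no hint of an
underlying positive measure. To find one, we use the following transformation
of Whipple; see Eq.~(1) in Section 4.5 of \cite{B}.

\begin{theorem}\label{whipple}
For each integer $l\ge0$, as rational functions of $a,b,b',w$,
\begin{align*}
&{}_4F_3\left(\begin{matrix}a,\ b,\ b',\ -l\\ 1+a-b,\ 1+a-b',\ w\end{matrix};1\right)\\
&\qquad=\frac{(w-a)_l}{(w)_l}\;
{}_5F_4\left(\begin{matrix}-l,\ 1+a-w,\ \frac a2,\ \frac{a+1}2,\ 1+a-b-b'\\
1+a-b,\ 1+a-b',\ \frac{1+a-w-l}2,\ \frac{2+a-w-l}2\end{matrix};1\right).
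\end{align*}
\end{theorem}

In our case, the terms on the left side turn out to be products of moments of
beta and gamma distributions. This suggests the following definition.

\begin{definition}\label{model}
Take independent random variables
$$\xi\sim\beta(2\alpha,u),\quad\zeta\sim\beta(u+2\alpha,2\alpha),\quad
x_0\sim\gamma(2\alpha),\quad x_i\sim\gamma(u+i\alpha)\quad(i=1,2,3,4).$$
With $S:=x_0+x_1+x_2+x_3+x_4$, put
$$Z:=\zeta\,(1-\xi)\,x_1x_2x_3x_4,\qquad
Z^{\PT}:=\zeta\,x_3x_4\,(x_1x_2-\xi\,x_3x_4),$$
and $X:=Z/S^4$, $X^{\PT}:=Z^{\PT}/S^4$.
\end{definition}

By the inequality between the arithmetic and geometric means,
$0\le X\le\frac1{256}$ and $-\frac1{16}\le X^{\PT}\le\frac1{256}$. These are the
familiar ranges of $\Delta(\rho)$ and $\Delta(\rho^{\PT})$. We come to the main
result.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(1)] For all real $\alpha>0$ and $k>-1$, there is a unique probability
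measure on $\mathbb R$ with the moments $M_l(k,\alpha)$, $l\ge0$. It is the
distribution of $X^{\PT}$.
\item[\rm(2)] For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ and all $k>-1$, the
pair $(\Delta(\rho),\Delta(\rho^{\PT}))$ has the same distribution as
$(X,X^{\PT})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We expand $(x_1x_2-\xi x_3x_4)^l$ and use independence. This gives
\begin{align*}
\E(Z^{\PT})^l&=\frac{(u+2\alpha)_l}{(u+4\alpha)_l}\sum_{m=0}^l(-1)^m\binom lm
\frac{(2\alpha)_m}{(u+2\alpha)_m}\\
&\qquad\qquad\cdot(u+\alpha)_{l-m}(u+2\alpha)_{l-m}(u+3\alpha)_{l+m}(u+4\alpha)_{l+m}\\
&=G_l(u)\,\frac{(u+2\alpha)_l}{(u)_l}\;
{}_4F_3\left(\begin{matrix}2\alpha,\ u+3\alpha+l,\ u+4\alpha+l,\ -l\\
1-u-\alpha-l,\ 1-u-2\alpha-l,\ u+2\alpha\end{matrix};1\right).
\end{align*}
Apply Theorem \ref{whipple} with $a=2\alpha$, $b=u+3\alpha+l$, $b'=u+4\alpha+l$
and $w=u+2\alpha$. For $k\notin\mathbb Z$ no denominator vanishes, and the
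resulting ${}_5F_4$ series is $F_l$. Hence
\begin{equation}\label{model-moment}
\E(Z^{\PT})^l=G_l(u)\cdot F_l ,
\end{equation}
first for $k\notin\mathbb Z$ and then, by continuity, for all $k>-1$. The
variable $S\sim\gamma(4c)$ is independent of $\xi$, $\zeta$ and the quotients
$x_i/S$, and thus of $(X,X^{\PT})$. Division by $(4c)_{4l}$ as in
(\ref{trace-moment}) therefore gives $\E(X^{\PT})^l=M_l(k,\alpha)$. A compactly
supported measure is determined by its moments, and (1) follows.

Now multiply the joint density of $(\xi,\zeta,x_1,\ldots,x_4)$ by $Z^r$. The
result is the same density with $u+r$ in place of $u$, multiplied by
$$\frac{(u)_r}{(u+2\alpha)_r}\cdot\frac{(u+2\alpha)_r}{(u+4\alpha)_r}
\cdot\prod_{i=1}^4(u+i\alpha)_r=G_r(u).$$
This is the rule (\ref{tilt}) for $W$. Together with (\ref{wishart-moment}) and
(\ref{model-moment}), it shows for $\alpha=\frac12,1,2$ that
$$\E\bigl[Z^r(Z^{\PT})^l\bigr]=\E\bigl[\Delta(W)^r\Delta(W^{\PT})^l\bigr]$$
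for all integers $r,l\ge0$. After division by $(4c)_{4r+4l}$ we see that the two
pairs in (2) have the same mixed moments. Both pairs are bounded, so the
Weierstrass approximation theorem finishes the proof.
\end{proof}

\begin{remark}\label{second-formula}
Formula (\ref{diff-formula}) holds for all $\alpha>0$ if $\delta$ is replaced by
$Z-Z^{\PT}$. Indeed, the computation which leads from (\ref{triangular}) to
(\ref{wishart-moment}) is valid for every $\alpha$. Thus the right sides of
(\ref{diff-formula}) and the moments of $Z-Z^{\PT}$ satisfy the same system
(\ref{triangular}), and they agree by induction on $n$. After division by
$(-1)^n(4c)_{4n}$, formula (\ref{diff-formula}) is the ${}_4F_3$ expression for the
moments of $\Delta(\rho^{\PT})-\Delta(\rho)$ which is used in Section IV of
\cite{SD2}.
\end{remark}

\begin{remark}\label{degenerate}
An environment of dimension $p=3$ produces states of rank three and corresponds
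to $k=-1$ for each of the three fields. This is the analogue of the boundary
case $p=2q-1$ in \cite{V}. The Laplace transform of $W$ is
$\Delta(I+Y)^{-u-3\alpha}$. For $u\downarrow0$, the matrix $W$ therefore tends in
distribution to the Wishart matrix with three degrees of freedom, while $\xi$
tends to $1$. Consequently, Theorem \ref{main}(2) holds for $p=3$ with $u=0$ and
$\xi=1$.
\end{remark}

\section{Separability probabilities for induced measures}

By Theorem \ref{main}(1), the generalized separability probability of Slater
and Dunkl is well defined for all $\alpha>0$ and $k>-1$, and it equals
$$P(k,\alpha)=\Prob(X^{\PT}>0).$$
The variable $X^{\PT}$ has no atom at $0$. For $\alpha=\frac12,1,2$, Lemma
\ref{split} and Theorem \ref{main}(2) thus show that $P(k,\alpha)$ is the
probability of $\rho^{\PT}\ge0$.

We shall use Mellin inversion in the following form. Let $T>0$ have a
continuous distribution, and let $\E T^s$ be finite and integrable on a line
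$\mathrm{Re}\,s=s_0>0$. As $\int_0^\infty t^{s-1}\Prob(T>t)\,dt=\E T^s/s$, we
have
\begin{equation}\label{mellin}
\Prob(T>1)=\frac1{2\pi i}\int_{s_0-i\infty}^{s_0+i\infty}\E T^s\,\frac{ds}s .
\end{equation}
For $T=\xi x_3x_4/(x_1x_2)$, the function $\E T^s$ is a quotient of gamma
functions which decays exponentially on vertical lines. We arrive at the master
formula:

\begin{theorem}\label{master}
For all $\alpha>0$, $k>-1$ and $0<s_0<u+\alpha$,
\begin{align*}
P(k,\alpha)&=\Prob(\xi\,x_3x_4<x_1x_2)\\
&=1-\frac{1}{2\pi i\,N}\int_{s_0-i\infty}^{s_0+i\infty}
\frac{\Gamma(2\alpha+s)\,\Gamma(u+3\alpha+s)\,\Gamma(u+4\alpha+s)}{\Gamma(u+2\alpha+s)}\\
&\hspace{48mm}\cdot\Gamma(u+\alpha-s)\,\Gamma(u+2\alpha-s)\,\frac{ds}s ,
\end{align*}
where $N:=\Gamma(2\alpha)\Gamma(u+\alpha)\Gamma(u+3\alpha)\Gamma(u+4\alpha)$.
\end{theorem}

All evaluations below rest on one pair of contiguous relations. For
$a,b,a',b'>0$, let $H(a,b;a',b')$ be the probability of $y_1y_2<y_3y_4$, where
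$y_1,\ldots,y_4$ are independent with distributions
$\gamma(a),\gamma(b),\gamma(a'),\gamma(b')$. Put
$$\varphi(a,b;a',b'):=\frac{\Gamma(a+a')\,\Gamma(a+b')\,\Gamma(b+a')\,\Gamma(b+b')}
{\Gamma(a+b+a'+b')\,\Gamma(a)\,\Gamma(b)\,\Gamma(a')\,\Gamma(b')}.$$
Both functions are symmetric in $a,b$ and in $a',b'$.

\begin{lemma}\label{contiguous}
With $H$ and $\varphi$ taken at $(a,b;a',b')$,
$$H(a+1,b;a',b')=H-\frac\varphi a,\qquad H(a,b;a'+1,b')=H+\frac\varphi{a'} .$$
\end{lemma}

\begin{proof}
The number $1-H$ is given by (\ref{mellin}) with $0<s_0<\min(a',b')$ and
$$\E T^s=\frac{\Gamma(a+s)\Gamma(b+s)\Gamma(a'-s)\Gamma(b'-s)}
{\Gamma(a)\Gamma(b)\Gamma(a')\Gamma(b')}.$$
The two shifts multiply this function by $1+s/a$ and by $1-s/a'$. By Barnes'
first lemma (\cite{B}, Section 1.7), $\frac1{2\pi i}\int\E T^s\,ds=\varphi$.
\end{proof}

\begin{theorem}\label{finite-sum}
Let $d:=2\alpha$ be a positive integer, $k>-1$, and $y:=k+1+d$. Then
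\begin{equation}\label{finite-formula}
P(k,\alpha)=1-\frac{\Gamma(2y)\,\Gamma(2y+\alpha)}{\Gamma(y+\alpha)\,\Gamma(3y+2d-1)}\,R_d(y),
\end{equation}
where
$$R_d(y):=\sum_{j=0}^d\pi_j\sum_{i=0}^{d+j-1}
\frac{(y-\alpha)_i\,(y)_i\,(3y+i)_{2d-1-i}}{i!},\qquad
\pi_j:=\binom dj\frac{(y-d)_{d-j}\,(d)_j}{(y)_d}.$$
The function $R_d$ is a polynomial of degree $3d-2$ with leading coefficient
$4^d/(d-1)!$.
\end{theorem}

\begin{proof}
Write $(a)_s:=\Gamma(a+s)/\Gamma(a)$. The Chu-Vandermonde identity gives
$(y+s)_d=\sum_j\binom dj(y-d)_{d-j}(d+s)_j$, and hence
$$\E(\xi x_4)^s=(d)_s\,\frac{(y+s)_d}{(y)_d}=\sum_{j=0}^d\pi_j\,(d+j)_s .$$
The distribution of $\xi x_4$ is therefore the mixture
$\sum_j\pi_j\gamma(d+j)$, and by Theorem \ref{master},
$$P(k,\alpha)=\sum_{j=0}^d\pi_j\,H(d+j,y+\alpha;y-\alpha,y).$$
The function $H$ is continuous and tends to $1$ when its first argument tends
to $0$. Repeated use of Lemma \ref{contiguous} thus gives, for integers
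$n\ge1$,
$$1-H(n,y+\alpha;y-\alpha,y)=\frac{\Gamma(2y)\Gamma(2y+\alpha)}{\Gamma(y+\alpha)}
\sum_{i=0}^{n-1}\frac{(y-\alpha)_i\,(y)_i}{i!\,\Gamma(3y+i)} .$$
This proves (\ref{finite-formula}).

We now collect the terms of $R_d$ with a fixed index $i$. For $i<d$, the weights
$\pi_j$ add up to $1$, and we get a polynomial of degree $2d-1+i$. For $i\ge d$,
the denominator $(y)_d$ divides $(y)_i$. Hence $R_d$ is a polynomial. For
$i=d-1+j$ with $0\le j\le d$, the total weight is asymptotic to
$\binom dj(d)_j\,y^{-j}$, so the leading term is
$\binom dj3^{d-j}y^{3d-2}/(d-1)!$. Summation over $j$ yields the last claim.
\end{proof}

By the duplication formula, (\ref{finite-formula}) can be written as
$$1-P(k,\alpha)=\frac{2^{6\alpha+1}R_d(y)}{(2y)_d}\cdot
\frac{4^k\,\Gamma(k+3\alpha+\frac32)\,\Gamma(2k+5\alpha+2)}{\sqrt\pi\,\Gamma(3k+10\alpha+2)} .$$
The first factor is rational in $k$ and asymptotic to
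$2^{8\alpha+1}k^{4\alpha-2}/(2\alpha-1)!$. Both facts were observed
experimentally in Appendix I of \cite{SD2}. In particular,
$(1-P(k+1,\alpha))/(1-P(k,\alpha))\to16/27$ for $k\to\infty$ whenever $2\alpha$ is
an integer.

\begin{example}
For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ we have $d=1,2,4$, and multiplying
out gives
\begin{align*}
R_1(y)&=\tfrac12(8y-1),\\
R_2(y)&=4y(2y+1)(2y^2+2y+1),\\
R_4(y)&=\tfrac13\,(2y)_3\,(2y+2)_3\,(2y^4+2y^3+25y^2+52y+45).
\end{align*}
With the duplication formula we obtain, for all real $k>-1$,
\begin{align*}
P(k,\tfrac12)&=1-\frac{4^{k+1}(8k+15)\,\Gamma(k+2)\,\Gamma(2k+\frac92)}
{\sqrt\pi\,\Gamma(3k+7)},\\
P(k,1)&=1-\frac{3\cdot4^{k+3}(2k^2+14k+25)\,\Gamma(k+\frac72)\,\Gamma(2k+9)}
{\sqrt\pi\,\Gamma(3k+13)},\\
P(k,2)&=1-\frac{4^{k+6}(2k^4+42k^3+355k^2+1452k+2430)\,\Gamma(k+\frac{13}2)\,
\Gamma(2k+15)}{3\sqrt\pi\,\Gamma(3k+22)}.
\end{align*}
These are the three formulas conjectured in \cite{SD2}. At $k=0$ we recover
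$29/64$, $8/33$ and $26/323$. By Remark \ref{degenerate}, the limits $1/8$,
$1/14$ and $11/442$ at $k=-1$ are the separability probabilities for an
environment of dimension three.
\end{example}

\section{Series expansions and the concise formula}

We finally consider the probability
\begin{equation}\label{def-Q}
Q(k,\alpha):=\Prob(X^{\PT}>X)=\Prob(x_3x_4<x_1x_2)
=H(u+3\alpha,u+4\alpha;u+\alpha,u+2\alpha).
\end{equation}
For the three fields it is the probability of $\Delta(\rho^{\PT})>\Delta(\rho)$.
By Remark \ref{second-formula}, it agrees for every $\alpha$ with the quantity
which is studied through its moments in \cite{SD2} and \cite{S2}. For $k=0$ it
determines the separability probability:

\begin{lemma}\label{half}
$P(0,\alpha)=2Q(0,\alpha)$ for all $\alpha>0$.
\end{lemma}

\begin{proof}
For $u=1$ we have $\Prob(\xi<t)=\min(1,t^{2\alpha})$ for $t>0$. With
$\eta:=x_1x_2/(x_3x_4)$, Theorem \ref{master} gives
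$$P(0,\alpha)=\Prob(\eta>1)+\E\bigl[\eta^{2\alpha}\mathbf 1_{\{\eta<1\}}\bigr].$$
Multiplication by $\eta^{2\alpha}$ turns the joint density of
$(x_1,x_2,x_3,x_4)$ into that of $(x_3,x_4,x_1,x_2)$. The second summand is
therefore equal to the first one, which is $Q(0,\alpha)$.
\end{proof}

The arguments of $H$ in (\ref{def-Q}) satisfy $a+b'=a'+b$. At any such point we
put $s:=a+b'$. We shall use three moves which preserve this relation, each of
them raising two arguments by $1$. Two applications of Lemma \ref{contiguous}
and the definition of $\varphi$ give their effects:
\begin{equation}\label{moves}
\begin{array}{c|c|c|c}
\text{move}&\text{raised}&\text{increment of }H&\text{factor acquired by }\varphi\\ \hline
\rule{0pt}{22pt}\mathrm I&a,\ a'&\dfrac{a-a'}{2aa'}\,\varphi&
\dfrac{(a+a')(a+a'+1)\,s}{2aa'(2s+1)}\\[12pt]
\mathrm{II}&b,\ b'&\dfrac{b-b'}{2bb'}\,\varphi&
\dfrac{(b+b')(b+b'+1)\,s}{2bb'(2s+1)}\\[12pt]
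\mathrm{III}&a,\ b&-\dfrac{a+b+s}{2ab}\,\varphi&
\dfrac{(a+a')(b+b')\,s}{2ab(2s+1)}
\end{array}
\end{equation}
At the point in (\ref{def-Q}) we have $s=2u+5\alpha$, and the duplication formula
shows that
\begin{equation}\label{phi-start}
\varphi=\frac{\Gamma(u+2\alpha+\frac12)\,\Gamma(u+3\alpha+\frac12)\,\Gamma(2u+5\alpha)}
{2\sqrt\pi\,\Gamma(u+\alpha)\,\Gamma(u+4\alpha)\,\Gamma(2u+5\alpha+\frac12)} .
\end{equation}
Our first application is the expression for $Q$ which Slater proposed in
\cite{S2}, where it is written as a ${}_6F_5$ series.

\begin{theorem}\label{Q-formula}
For all $\alpha>0$ and $k>-1$ we have
$Q(k,\alpha)=\frac12-\sum_{i\ge0}r(k+i,\alpha)$, where
$$r(k,\alpha):=\frac{\alpha\,(20\alpha+8k+11)\,\Gamma(5\alpha+2k+2)\,
\Gamma(3\alpha+k+\frac32)\,\Gamma(2\alpha+k+\frac32)}
{4\sqrt\pi\,\Gamma(5\alpha+2k+\frac72)\,\Gamma(\alpha+k+2)\,\Gamma(4\alpha+k+2)} .$$
\end{theorem}

\begin{proof}
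The moves I and II together replace $u$ by $u+1$. With $\varphi$ from
(\ref{phi-start}), we get
\begin{align*}
Q(k+1,\alpha)-Q(k,\alpha)
&=\frac{\alpha\varphi}{(u+\alpha)(u+3\alpha)}
\left(1+\frac{(2u+4\alpha+1)(2u+5\alpha)}{(u+4\alpha)(4u+10\alpha+1)}\right)\\
&=\frac{\alpha\,(8u+20\alpha+3)\,\varphi}{(u+\alpha)(u+4\alpha)(4u+10\alpha+1)}
=r(k,\alpha).
\end{align*}
For $u\to\infty$, the variables $\sqrt u\,\ln(x_i/u)$, $i=1,\ldots,4$, converge in
distribution to independent standard normal variables. Thus
$Q(k,\alpha)\to\frac12$, and the claim follows by summation.
\end{proof}

A shift in $\alpha$ can be treated in the same way, and it produces the quintic
polynomial $q$.

\begin{theorem}\label{concise-theorem}
The concise formula (\ref{concise}) holds for all real $\alpha>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{half}, $P(0,\alpha)=2H(3\alpha+1,4\alpha+1;\alpha+1,2\alpha+1)$. The
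moves II, I, III, II, III, in this order, lead from this point to
$(3\alpha+4,4\alpha+5;\alpha+2,2\alpha+3)$, which is the point for $\alpha+1$. We
abbreviate
\begin{align*}
T_1&:=(10\alpha+7)(10\alpha+9)(10\alpha+11),\\
T_2&:=(5\alpha+2)(5\alpha+3)(10\alpha+9)(10\alpha+11),\\
T_3&:=(5\alpha+2)(5\alpha+3)(5\alpha+4).
\end{align*}
The table below lists $\varphi$ before each move and the resulting decrease of
$2H$, both divided by $\omega(\alpha)$. The first value of $\varphi$ is
(\ref{phi-start}) for $u=1$, with the duplication formula applied to
$\Gamma(4\alpha+1)$. All other entries follow from (\ref{moves}).
$$\begin{array}{c|l|l}
\text{move}&\varphi/\omega(\alpha)&\text{decrease of }2H/\omega(\alpha)\\ \hline
\mathrm{II}&4(\alpha+1)(4\alpha+1)(10\alpha+5)\,T_1&-40\alpha(\alpha+1)\,T_1\\
\mathrm{I}&12(\alpha+1)(3\alpha+1)(5\alpha+2)\,T_1&-24\alpha(5\alpha+2)\,T_1\\
\mathrm{III}&12(2\alpha+1)(4\alpha+3)\,T_2&24(4\alpha+3)\,T_2\\
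\mathrm{II}&24(\alpha+1)(4\alpha+3)(10\alpha+11)\,T_3&-12(2\alpha+1)(10\alpha+11)\,T_3\\
\mathrm{III}&180(\alpha+1)^2(6\alpha+5)\,T_3&15(6\alpha+5)(12\alpha+13)\,T_3
\end{array}$$
The last column adds up to
$$-8\alpha(20\alpha+11)\,T_1+24(4\alpha+3)\,T_2+(840\alpha^2+1686\alpha+843)\,T_3 .$$
These three summands have the coefficients
$$\begin{array}{rrrrrr}
\alpha^5&\alpha^4&\alpha^3&\alpha^2&\alpha&1\\ \hline
-160000&-520000&-620000&-321200&-60984&0\\
240000&900000&1315200&934200&321624&42768\\
105000&399750&593925&429015&150054&20232
\end{array}$$
and their sum is $q(\alpha)$. We have shown that
$$P(0,\alpha)-P(0,\alpha+1)=q(\alpha)\,\omega(\alpha).$$
For $\alpha\to\infty$, the law of large numbers gives $x_3x_4/(x_1x_2)\to6$ in
probability. Hence $P(0,\alpha)=2Q(0,\alpha)\to0$, and (\ref{concise}) follows by
summation.
\end{proof}

To sum up, the formulas of Sections 4 and 5 have two readings. For
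$\alpha=\frac12,1,2$ they are statements about real, complex and quaternionic
density matrices, with the partial transpose (\ref{def-pt}). For the other
values of $\alpha$ we do not construct an ensemble of $4\times4$ matrices. In
those cases the formulas describe the unique probability measure with the
moments (\ref{def-M}), which is the object to which the conjectures refer.

\end{document}
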